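# Measuring quasi-normal-mode frequencies with LISA when the waveform model is inaccurate

Claude

*Autonomous unpublished manuscript*

## Abstract

LISA will record the ringdown of massive black-hole binaries with signal-to-noise ratios (SNRs) $\rho$ in the thousands. Ringdown tests based on current full-signal waveform models report spurious deviations from general relativity once $\rho$ exceeds about 100. We show that this limit can be removed without improving the waveforms. We consider signals made of finitely many quasinormal modes (QNMs), a late-time tail and an otherwise arbitrary remainder that decays at a rate $\kappa$, in Gaussian noise of general spectrum. Given a bound on the waveform error along a complex-frequency contour, we construct a test of the Kerr spectrum whose false-alarm probability is controlled at every SNR. If the bound is underestimated, the control still holds for all sufficiently loud signals. For a relative waveform error $\epsilon$, the total error on a QNM, statistical plus systematic, scales as $\epsilon^{a}\rho^{-(1-a)}$. Here $a\simeq1/(\kappa\tau)$, with $\tau$ the damping time, and $a$ is close to $1/3$ when $\kappa$ approaches the decay rate of the first overtone. We obtain the prefactor in closed form and prove that no estimator improves on it at high SNR. Within this signal class, only two combinations of the 14 deviation parameters of `pSEOBNRv5HM` have a systematic floor.

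## I. Introduction

The remnant of a black-hole (BH) merger rings with complex frequencies that general relativity (GR) fixes in terms of its mass and spin. Measuring several of these quasinormal modes (QNMs) therefore tests whether the remnant is a Kerr BH [1, 2]. The massive BH binaries that LISA will observe are the loudest targets expected for this test.

Parametrised effective-one-body waveforms [3] perform the test with the whole signal. They assign fractional deviations $\delta f_{\ell m}$ and $\delta\tau_{\ell m}$ to the frequency and damping time of each harmonic. Using the seven-harmonic model `pSEOBNRv5HM`, Toubiana et al. [4] forecast LISA constraints of $1\%$ to $10\%$ if the model is exact. With a numerical-relativity (NR) injection, however, they found that a deviation from GR is wrongly preferred above an SNR of 68, 93 or 214, depending on the total mass. Misalignment between harmonics was a leading cause. They concluded that much more accurate waveforms are needed, and recent studies of LISA systematics raise the same concern [5].

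Two remedies have been pursued. The first is to marginalise over waveform errors, described by a Gaussian process [6], by uncertain calibration coefficients [7, 8] or by splines [9]. These methods reduce biases in injection studies, provided the assumed family of errors is adequate. The second is to fit damped sinusoids to the ringdown alone, in which case unmodelled content biases the fit [10]. The number of detectable modes has been computed for a pure sum of QNMs with known frequencies [11]. Li [12] has proved deterministic bias bounds for filtered, high-multipole scalar waves on Kerr–de Sitter. To our knowledge, no previous work guarantees a false-alarm probability at arbitrary SNR in the presence of such waveform errors, or determines the best precision compatible with them.

Here we do both, for the signal class of Sec. II.

1. We give a test of the Kerr spectrum that has no threshold SNR for false deviations (Theorem 1).
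2. We give an estimator whose total error is the closed-form expression (3.3), times a polarisation factor no larger than one. For a fixed, inaccurate waveform model, this error tends to zero as the SNR grows (Theorem 2).
3. We show that both the exponent and the constant are optimal among all estimators (Theorem 3).

None of the proofs uses the linear-signal approximation.

Several of our tools are borrowed. The factors that remove a QNM are analogues of the rational filters of Ma et al. [13]. Analytic pole selection on a shifted contour also appears in Ref. [12], and locating zeros and poles by contour moments is classical [14]. Balancing worst-case bias against noise, with a matching pair of least favourable signals, follows Donoho and Armstrong and Kolesár [15]. Carleman's quenching functions and power laws governed by harmonic measure are familiar in numerical analytic continuation [16, 17]. Our contribution is the sharp solution of the nonlinear problem with several unknown poles, coloured noise and two data channels.

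Section II defines the signals and filters, and Sec. III proves the three theorems. Section IV evaluates the precision for a LISA source, Sec. V identifies the systematic effects that remain, and Sec. VI concludes. The appendices collect the function theory. We set $G=c=1$.

## II. Methods

### A. Signal model

We collect the two LISA channels $A$ and $E$ into a vector, with Euclidean norm $|\cdot|$, and write the data as $d=s+n$. As in Ref. [4], the constellation is frozen during the signal, and the channels carry independent stationary Gaussian noise with the same one-sided spectral density $S$. With $\tilde s(\omega)=\int s(t)e^{i\omega t}dt$, the squared SNR is

$$
\|s\|^2=\frac{2}{\pi}\int_0^\infty\frac{|\tilde s|^2}{S}\,d\omega . \tag{2.1}
$$

Place $t=0$ near the merger and choose a decay rate $\kappa$. BH perturbation theory [18] motivates the form

$$
s(t)=\theta(t)\left\{\sum_{k=1}^N2\,\mathrm{Re}\!\left[-iR_ke^{-i\sigma_kt}\right]+\int_0^\kappa G(y)e^{-yt}dy\right\}+v(t). \tag{2.2}
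$$

The distinct frequencies $\sigma_k=2\pi f_k-i/\tau_k$ are those of the modes, linear or quadratic, with $1/\tau_k<\kappa$. Their amplitudes $R_k\in\mathbb C^2$ are free. The integral describes the tail. The function $v$ contains the inspiral, the merger and everything that decays faster, including overtones. We require only that $G$, $v$ and $e^{\kappa t}v$ be square integrable.

The transform of such a signal continues to the half-strip

$$
\Omega=\{\mathrm{Re}\,\omega>0,\ -\kappa<\mathrm{Im}\,\omega<0\},
$$

where its only singularities are the poles $R_k/(\omega-\sigma_k)$. We orient $\partial\Omega$ clockwise. It consists of the positive real axis, on which we have data, followed by the contour $\Gamma$ that runs from $\infty-i\kappa$ to $-i\kappa$ and then to $0$.

The function $w(\omega)=\sinh^2(\pi\omega/2\kappa)$ maps $\Omega$ onto the lower half-plane. It sends the positive real axis to $w>0$ and $\Gamma$ to $w<0$. For $\sigma\in\Omega$,

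$$
b_\sigma(\omega)=\frac{w(\omega)-w(\sigma)}{w(\omega)-w(\sigma)^*} \tag{2.3}
$$

maps $\Omega$ onto the unit disc, vanishes at $\sigma$ and has unit modulus on $\partial\Omega$. A dot will denote $d/d\omega$.

The harmonic measure $dm_\sigma=|\dot b_\sigma||d\omega|/2\pi$ is a probability measure on $\partial\Omega$. We need the weight it gives to $\Gamma$, and the slope of $b_\sigma$ at its zero:

$$
a(\sigma)=m_\sigma(\Gamma)=-\frac{\arg w(\sigma)}{\pi}=\frac2\pi\arctan\!\left[\tan\frac{\pi}{2\kappa\tau}\,\coth\frac{\pi^2f}{\kappa}\right], \tag{2.4}
$$

$$
g(\sigma)=|\dot b_\sigma(\sigma)|=\frac{\pi}{2\kappa}\left[\frac{1}{\sin^2(\pi/\kappa\tau)}+\frac{1}{\sinh^2(2\pi^2f/\kappa)}\right]^{1/2}. \tag{2.5}
$$

### B. Waveform errors

We extend $S$ to $\Gamma$ by a positive weight of our choice, for instance a constant, and define

$$
\|s\|_\Gamma^2=\frac2\pi\int_\Gamma\frac{|\tilde s|^2}{S}\,|d\omega| . \tag{2.6}
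$$

Our only condition on $S$ is that $\ln S$ be integrable against harmonic measure. This allows power-law noise walls and a stationary Galactic foreground. There is then an outer function $O$, analytic and zero-free in $\Omega$, with $|O|^2=S$ on $\partial\Omega$ and

$$
|O(\sigma)|^2=\bar S(\sigma)\equiv\exp\int\ln S\,dm_\sigma . \tag{2.7}
$$

For a spectrum $\boldsymbol\sigma=(\sigma_1,\dots,\sigma_N)$, let $B_{\boldsymbol\sigma}=\prod_kb_{\sigma_k}$. The **signal class** $\mathcal S(\boldsymbol\sigma)$ consists of the signals with finite $\|s\|$ and $\|s\|_\Gamma$ for which $B_{\boldsymbol\sigma}\tilde s$ lies in the Smirnov class $N^+(\Omega)$. This means that it is analytic and obeys a mild growth condition (Appendix A). When $S$ and $1/S$ are bounded, these are exactly the signals (2.2) (Appendix B).

Let $h$ be a reference waveform, such as the best-fit template of a standard analysis. We describe its accuracy by a number $\eta$:

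$$
\|s-h\|_\Gamma\le\eta . \tag{2.8}
$$

Thus $\eta$ bounds the SNR of the waveform error, computed along $\Gamma$. For a given model and a source of SNR $\rho$ we have $\eta=\epsilon\rho$, with $\epsilon$ independent of distance. Nothing is assumed about the shape of the error.

Only the values of $\tilde h$ on $\Gamma$ will be used, so the template may have wrong mode frequencies, amplitudes and relative phases. The ringdown ansatz of Ref. [4] is a convergent series of damped exponentials at late times. It therefore has the form (2.2) unless one of its decay rates equals $\kappa$, and Eq. (B1) gives its values on $\Gamma$. The choice $h=0$ is also allowed.

The template may depend on the data. The time origin, $\kappa$, $\eta$ and the weight on $\Gamma$ must be fixed independently of the noise. If they are instead selected from $J$ preassigned options, the false-alarm bound below is multiplied by $J$.

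### C. Filters

For a filter $K\in N^+(\Omega)$, we integrate the data along the real axis and close the contour with the template:

$$
\mathcal I[K]=\frac{i}{2\pi}\left[\int_0^\infty K\tilde d\,d\omega+\int_\Gamma K\tilde h\,d\omega\right]. \tag{2.9}
$$

If $s\in\mathcal S(\boldsymbol\sigma)$ and $|K|^2S$ is integrable on $\partial\Omega$, the residue formula of Appendix A gives

$$
\mathcal I[K]=\sum_kK(\sigma_k)R_k+\mathcal N[K]+\mathcal B[K], \tag{2.10}
$$

where the noise and bias terms are

$$
\mathcal N[K]=\frac{i}{2\pi}\int_0^\infty K\tilde n\,d\omega,\qquad
\mathcal B[K]=\frac{i}{2\pi}\int_\Gamma K(\tilde h-\tilde s)\,d\omega .
$$

The four real components of $\mathcal N[K]$ are independent centred Gaussians. Their variance follows from Eq. (2.1), and the bias is bounded by the Cauchy–Schwarz inequality:

$$
\mathrm{Var}=\frac1{8\pi}\int_0^\infty|K|^2S\,d\omega,\qquad
|\mathcal B[K]|^2\le\frac{\|s-h\|_\Gamma^2}{8\pi}\int_\Gamma|K|^2S\,|d\omega| . \tag{2.11}
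$$

Fix $q>0$, which will count standard deviations. For $\sigma\in\Omega$ and $a=a(\sigma)$, define

$$
\Lambda_\sigma=\frac{q}{\sqrt{1-a}}\,w^{i\mu},\qquad
e^{\pi\mu}=\frac\eta q\sqrt{\frac{1-a}{a}},\qquad
W_\sigma=\tfrac12\,O\,\dot b_\sigma^{1/2}\Lambda_\sigma . \tag{2.12}
$$

Since $|w(\omega)^{i\mu}|=e^{\pi\mu a(\omega)}$, the quantity $|\Lambda_\sigma|^2$ equals $q^2/(1-a)$ on the real axis and $\eta^2/a$ on $\Gamma$. Hence

$$
\|W_\sigma\|=q,\qquad\|W_\sigma\|_\Gamma=\eta,\qquad
|W_\sigma(\sigma)|=\frac{\sqrt{g\bar S}}{2}\,\frac{q^{1-a}\eta^a}{\sqrt{a^a(1-a)^{1-a}}} . \tag{2.13}
$$

For a trial spectrum $\boldsymbol\sigma'$, the filter and statistic for mode $j$ are

$$
K_j(\omega;\boldsymbol\sigma')=\frac{\dot b_{\sigma'_j}\,b_{\sigma'_j}}{W_{\sigma'_j}}\prod_{k\ne j}b_{\sigma'_k}^2,\qquad
T_j(\boldsymbol\sigma')=\mathcal I[K_j]. \tag{2.14}
$$

On the boundary, $|K_j|^2S\,|d\omega|/8\pi=dm_{\sigma_j'}/|\Lambda_{\sigma_j'}|^2$. Equations (2.8) and (2.11) then give

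$$
\mathcal N[K_j]=\frac{1-a(\sigma_j')}{q}\,\xi_j,\qquad|\mathcal B[K_j]|\le a(\sigma'_j), \tag{2.15}
$$

where $\xi_j$ is a standard Gaussian vector in $\mathbb R^4\simeq\mathbb C^2$.

The simple zero makes $T_j$ respond linearly to an error in $\sigma_j'$. The double zeros make it insensitive to the other modes at first order. Near the QNM frequencies, $w^{-i\mu}$ is approximately proportional to $e^{-i\omega t_*}$, with $t_*=\pi\mu/\kappa\simeq\kappa^{-1}\ln(\eta/q)$. The filter thus moves smoothly to later times as the waveform error becomes louder.

## III. Measuring QNMs with an inaccurate waveform model

### A. False deviations from GR

Define the confidence region and its level by

$$
\mathcal R=\{\boldsymbol\sigma':|T_j(\boldsymbol\sigma')|\le1\text{ for all }j\},\qquad
\alpha=N\left(1+\tfrac12q^2\right)e^{-q^2/2}. \tag{3.1}
$$

For example, $N=7$ and $\alpha=0.1$ correspond to $q=3.53$. We reject the Kerr hypothesis when no remnant mass and spin give a spectrum in $\mathcal R$.

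**Theorem 1.** *Let $s\in\mathcal S(\boldsymbol\sigma)$, with arbitrary and possibly vanishing amplitudes $R_k$.*

*(i) At every SNR,*

$$
\Pr(\boldsymbol\sigma\notin\mathcal R)\le\alpha+\Pr(\|s-h\|_\Gamma>\eta). \tag{3.2}
$$

*(ii) Let $s=\rho s_1$ and $\eta=\epsilon\rho$, with $s_1$ and $\epsilon>0$ fixed. Suppose that $h/\rho$ stays in a set that is compact for $\|\cdot\|_\Gamma$. Whether or not Eq. (2.8) holds, there is a $\rho_0$ such that $\Pr(\boldsymbol\sigma\notin\mathcal R)\le\alpha$ for all $\rho\ge\rho_0$.*

*If $\boldsymbol\sigma$ is a Kerr spectrum, the same bounds apply to the probability of rejecting the Kerr hypothesis.*

*Proof.* Write $a_j=a(\sigma_j)$. At $\boldsymbol\sigma'=\boldsymbol\sigma$, each filter vanishes at all the poles, so the sum in Eq. (2.10) is zero. If $|\mathcal B[K_j]|\le a_j$ and $|\xi_j|\le q$, then

$$
|T_j|\le(1-a_j)+a_j=1 .
$$

Since $\Pr(|\xi_j|>q)=(1+q^2/2)e^{-q^2/2}$, a union bound proves (i).

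For (ii), note that on $\Gamma$ we have $K_j=\eta^{-1}|w|^{-i\mu}\psi_j$. Here $\psi_j$ is independent of $\rho$, and $|\psi_j|^2S$ is integrable. Thus

$$
\mathcal B[K_j]=\frac{i}{2\pi\epsilon}\int_\Gamma e^{-i\mu\ln|w|}\,\psi_j\left(\tilde h/\rho-\tilde s_1\right)d\omega .
$$

The variable $\ln|w|$ is monotonic along $\Gamma$, and $\mu\to\infty$ with $\rho$. For each fixed value of $h/\rho$, the integral tends to zero by the Riemann–Lebesgue lemma. These linear functionals are uniformly bounded, so the convergence is uniform on compact sets. Hence $|\mathcal B[K_j]|\le a_j$ for all large $\rho$, and the argument for (i) applies. ∎

Part (ii) reverses the behaviour found in Ref. [4]. There, the log-Bayes factor for a spurious deviation grows as $\rho^2$, so the test fails above some SNR. Here, even with an underestimated waveform error, the test is valid above some SNR.

### B. Measurement errors

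We next show that the test is also precise. For mode $j$, let $g_j=g(\sigma_j)$ and

$$
\rho_j^2=\frac{2\tau_j|R_j|^2}{\bar S(\sigma_j)},\qquad P_j=\prod_{k\ne j}|b_{\sigma_k}(\sigma_j)| .
$$

For white noise and a large quality factor, $\rho_j$ is the SNR of that mode in Eq. (2.2). The factor $P_j$ measures its separation from the other modes. The error scale is

$$
\Delta_j\equiv\frac{|W_{\sigma_j}(\sigma_j)|}{|R_j|\,g_j^2P_j^2}
=\frac{2}{\tau_j\rho_j}\,\frac{(\tau_j/2g_j)^{3/2}}{P_j^2}\,
\frac{q^{1-a_j}\,\eta^{a_j}}{\sqrt{a_j^{a_j}(1-a_j)^{1-a_j}}} . \tag{3.3}
$$

Modes with different polarisations are easier to separate. To exploit this we use a matrix $C_j(\omega)$ made of Potapov factors [19]. Start from $C=1$ and, for each $k\ne j$ in turn, replace

$$
C\ \to\ \left[\Pi_k+\frac{1-\Pi_k}{b_{\sigma_k}}\right]C, \tag{3.4}
$$

where $\Pi_k$ is the orthogonal projector onto the current vector $C(\sigma_k)R_k$. Each factor is unitary on $\partial\Omega$, and is regular and invertible away from its own $\sigma_k$. The final matrix $C_j$ therefore has three properties:

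- It is unitary on $\partial\Omega$ and has simple poles at the $\sigma_k$ with $k\ne j$.
- For $k\ne j$, the vector $C_j(\omega)R_k$ is regular at $\sigma_k$.
- Its inverse is bounded and analytic, and for $k\neq j$ the range of $C_j^{-1}(\sigma_k)$ is spanned by $R_k$.

We set

$$
\Theta_j=\frac{|R_j|}{|C_j(\sigma_j)R_j|}\in[P_j,1]. \tag{3.5}
$$

This equals 1 when all the $R_k$ are parallel.

**The estimator.** Let the search range $D$ be a product of disjoint closed discs in $\Omega$, of radius $r$, one for each mode. Let $\boldsymbol\sigma'$ minimise $\max_j|T_j|$ over $D$, and put

$$
Q_k=\frac{K_k}{\omega-\sigma_k'},\qquad U_k=\mathcal I[Q_k].
$$

Build $\hat C_j$ from Eq. (3.4), with $(\sigma_k',U_k)$ in place of $(\sigma_k,R_k)$. Then define

$$
\hat T=\mathcal I[K_j\hat C_j],\qquad\hat U=\mathcal I[Q_j\hat C_j],\qquad
\hat\sigma_j=\sigma'_j+\frac{\hat U^\dagger\hat T}{|\hat U|^2}. \tag{3.6}
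$$

**The limit.** Fix a constant $L$ and let $\rho\to\infty$ with $1\le\eta\le L\rho$. This covers everything from a nearly exact model to one with an error of order unity. We call $s\in\mathcal S(\boldsymbol\sigma)$ *admissible* if $\boldsymbol\sigma\in D$, if $\rho/L\le|R_k|\le L\rho$ for all $k$, and if Eq. (2.8) holds. The symbols $O_P$ and $o_P$ denote orders in probability, uniformly over admissible signals. We write $\Phi$ for the standard normal distribution function.

**Theorem 2.** *Let $r$ be small enough, depending only on $\kappa$, $S$, $q$ and the centres of the discs. For every $\zeta>0$ the following hold.*

*(i) With probability at least $1-\alpha-o(1)$, every $\boldsymbol\sigma'\in\mathcal R\cap D$ satisfies $|\sigma_j'-\sigma_j|\le(2+\zeta)\Delta_j$ for all $j$.*

*(ii) For every angle $\vartheta$,*

$$
\Pr\left\{\mathrm{Re}\!\left[e^{i\vartheta}(\hat\sigma_j-\sigma_j)\right]>(1+\zeta)\,\Theta_j\Delta_j\right\}\le\Phi(-q)+o(1). \tag{3.7}
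$$

By (i), the test restricted to $D$ detects any spectrum that differs from each Kerr spectrum by more than $(2+\zeta)\Delta_j$ in some mode. By (ii) with $q=1.645$, $\Theta_j\Delta_j$ is the asymptotic half-width of a $90\%$ interval for $2\pi f_j$ or $1/\tau_j$, with systematic errors included.

*Proof. Step 1: the noise and bias are uniformly bounded.* By Eq. (2.12),

$$
K_j=w^{-i(\ln\eta)/\pi}K_j^{(1)}, \tag{3.8}
$$

where $K_j^{(1)}$ is the filter for $\eta=1$. On the real axis the prefactor is a deterministic phase, which leaves the law of the noise unchanged. The law of the random field $\boldsymbol\sigma'\mapsto\mathcal N[K_j]$ is therefore independent of $\rho$ and $\eta$.

Derivatives of $K_j^{(1)}$ with respect to $\boldsymbol\sigma'$ multiply it, on the real axis, by bounded functions and by powers of $\ln w$. These are square integrable against harmonic measure. By Eq. (2.11), every Sobolev norm of the field on $D$ has finite mean square. Sobolev embedding then shows that its $C^1$ norm is $O_P(1)$.

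The same argument applies to $Q_j$, because $1/(\omega-\sigma_j')$ is bounded on $\partial\Omega$. It also applies to $K_j\hat C_j$ and $Q_j\hat C_j$, if the directions of the $U_k$ are treated as further parameters on a compact manifold. The biases of all these filters are bounded uniformly in the parameters. In particular,

$$
Y\equiv\max_j\sup_D|\mathcal N[K_j]+\mathcal B[K_j]|=O_P(1).
$$

*Step 2: small statistics force the trial spectrum close to the true one.* At $\sigma_k$, the prefactor in Eq. (3.8) has modulus $\eta^{-a_k}$. The orders of the zeros in Eq. (2.14) give

$$
|K_j^{(1)}(\sigma_j)|\ge c_1|\sigma_j-\sigma_j'|,\qquad
|K_j^{(1)}(\sigma_k)|\le c_2|\sigma_k-\sigma_k'|^2\quad(k\ne j)
$$

for $\boldsymbol\sigma,\boldsymbol\sigma'\in D$. The positive constants can be kept fixed as $r$ decreases. Put $x_k=|R_k|\,\eta^{-a_k}|\sigma_k-\sigma'_k|$. Equation (2.10) yields

$$
|T_j|\ge c_1x_j-2rc_2\sum_{k\ne j}x_k-Y .
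$$

Take $r\le c_1/(4Nc_2)$ and choose the index $j$ with the largest $x_j$. Then

$$
\max_kx_k\le\frac{2}{c_1}\left(\max_j|T_j|+Y\right). \tag{3.9}
$$

On $\mathcal R$ we have $\max_j|T_j|\le1$. At the minimiser we have $\max_j|T_j|\le Y$, by comparison with $\boldsymbol\sigma'=\boldsymbol\sigma$. In both cases $x_k=O_P(1)$. Since $a_k$ is bounded away from 1 on $D$,

$$
|\sigma_k'-\sigma_k|=O_P(\eta^{a_k}/\rho)=o_P(1).
$$

The contribution of a mode $k\ne j$ to $T_j$ or $U_j$ is then $O(x_k|\sigma_k'-\sigma_k|)=o_P(1)$.

*Step 3: proof of (i).* By the $C^1$ bound, the noise term can be evaluated at the true spectrum, at a cost $o_P(1)$. Thus

$$
T_j=(\sigma_j-\sigma_j')\,Q_j(\sigma_j;\boldsymbol\sigma')R_j+\frac{1-a_j}{q}\,\xi_j+\mathcal B[K_j]+o_P(1).
$$

By Eq. (3.8), the ratio $Q_j(\sigma_j;\boldsymbol\sigma')/Q_j(\sigma_j;\boldsymbol\sigma)$ is independent of $\eta$, and it tends to 1. Moreover, $|Q_j(\sigma_j;\boldsymbol\sigma)R_j|=1/\Delta_j$. With probability at least $1-\alpha$, all the $|\xi_j|$ are at most $q$. On that event, $|T_j|\le1$ implies

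$$
|\sigma_j-\sigma_j'|/\Delta_j\le1+(1-a_j)+a_j+o_P(1).
$$

*Step 4: proof of (ii).* We have $U_k=Q_k(\sigma_k;\boldsymbol\sigma')R_k+O_P(1)$, and the first term diverges as $1/\Delta_k$. Hence $R_k$ is a multiple of $U_k$ plus a vector $e_k$ with $|e_k|=o_P(|R_k|)$.

For $k\ne j$, the matrix $\hat C_j$ has a simple pole at $\sigma_k'$, while $\hat C_jU_k$ is regular there. The contribution of mode $k$ to $\hat T$ or $\hat U$ is therefore

$$
O\!\left[x_k\left(|\sigma_k-\sigma'_k|+|e_k|/|R_k|\right)\right]=o_P(1).
$$

Let $V=Q_j(\sigma_j;\boldsymbol\sigma)C_j(\sigma_j)R_j$. This vector is deterministic, and $|V|=1/(\Theta_j\Delta_j)$. Because $\hat C_j$ is unitary on the boundary, Eq. (2.15) also holds for the matrix filter at fixed parameters. Using Step 1 again, we find

$$
\hat U=V+o_P(|V|),\qquad
\hat T=(\sigma_j-\sigma_j')\hat U+\frac{1-a_j}{q}\,\xi+\beta+o_P(1),
$$

where $\xi$ is standard Gaussian and $|\beta|\le a_j$. Substitution in Eq. (3.6) gives

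$$
\frac{\hat\sigma_j-\sigma_j}{\Theta_j\Delta_j}=\frac{V^\dagger}{|V|}\left(\frac{1-a_j}{q}\,\xi+\beta\right)+o_P(1).
$$

The component of the right-hand side along any direction is at most $(1-a_j)Z/q+a_j+o_P(1)$, with $Z$ standard normal. It can exceed $1+\zeta$ only if $Z>q$ or if the remainder exceeds $\zeta$. ∎

### C. Optimality

The next result applies to every function of the data. This includes Bayesian point estimates under any model of waveform errors, and damped-sinusoid fits with any start time.

**Theorem 3.** *Let $h=\rho h_1$, where $h_1\in\mathcal S(\boldsymbol\sigma)$, the spectrum $\boldsymbol\sigma$ is interior to $D$, and the residues of $h_1$ have norms strictly between $1/L$ and $L$. Fix $j$, $\vartheta$ and $\zeta\in(0,1)$. There is a $p>\Phi(-q)$ such that, for all large $\rho$ and every estimator $\check\sigma$, some admissible signal $s$ and some choice of sign give*

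$$
\Pr\left\{\pm\mathrm{Re}\!\left[e^{i\vartheta}\big(\check\sigma-\sigma_j(s)\big)\right]>(1-\zeta)\,\Theta_j\Delta_j\right\}\ge p . \tag{3.10}
$$

*Proof.* We construct two admissible signals that are hard to distinguish but have different spectra. Choose $q'<q$ with $(q'/q)^{1-a_j}>1-\zeta$. Let $R_k$, $C_j$, $\Theta_j$ and $\Delta_j$ refer to $h$. Let $W$ be the function $W_{\sigma_j}$ with $q'$ in place of $q$, and define

$$
F=e^{i\chi}\,W\,C_j^{-1}\frac{C_j(\sigma_j)R_j}{|C_j(\sigma_j)R_j|},
$$

with a phase $\chi$ to be chosen. By Eq. (2.13) and unitarity, $\|F\|=q'$ and $\|F\|_\Gamma=\eta$. The properties of $C_j$ give $F(\sigma_k)=\phi_kR_k$ for every $k$, with scalars satisfying

$$
\phi_k=O(\eta^{a_k}/\rho)=o(1),\qquad|\phi_j|=\Theta_j|W(\sigma_j)|/|R_j| .
$$

Now set

$$
\tilde s_\pm=\tilde h\pm\frac{F}{B_{\boldsymbol\sigma}B_{\boldsymbol\sigma^\pm}} . \tag{3.11}
$$

We have $s_\pm\in\mathcal S(\boldsymbol\sigma^\pm)$ provided that $B_{\boldsymbol\sigma^\pm}B_{\boldsymbol\sigma}\tilde h\pm F$ vanishes at every $\sigma_k$. This condition reads

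$$
B_{\boldsymbol\sigma^\pm}(\sigma_k)=\mp\,\phi_k/\dot B_{\boldsymbol\sigma}(\sigma_k),\qquad k=1,\dots,N. \tag{3.12}
$$

The left-hand side is a smooth function of $\boldsymbol\sigma^\pm$, equal to

$$
(\sigma_k-\sigma_k^\pm)\,\dot B_{\boldsymbol\sigma}(\sigma_k)\left[1+O(|\boldsymbol\sigma^\pm-\boldsymbol\sigma|)\right].
$$

Its differential at $\boldsymbol\sigma$ is invertible. For large $\rho$, the inverse function theorem therefore gives an exact solution of Eq. (3.12), with

$$
\sigma_k^\pm-\sigma_k=\pm\frac{\phi_k}{\dot B_{\boldsymbol\sigma}(\sigma_k)^2}\,[1+o(1)] .
$$

Since $|\dot B_{\boldsymbol\sigma}(\sigma_j)|=g_jP_j$, we can choose $\chi$ so that

$$
e^{i\vartheta}(\sigma_j^\pm-\sigma_j)=\pm(q'/q)^{1-a_j}\,\Theta_j\Delta_j\,[1+o(1)] . \tag{3.13}
$$

The denominator in Eq. (3.11) has unit modulus on $\partial\Omega$. Hence $\|s_\pm-h\|_\Gamma=\eta$ and $\|s_\pm-h\|=q'$. On a fixed small circle around $\sigma_k$ we have $\tilde s_\pm-\tilde h=O(\eta^{a(\omega)})=o(\rho)$, so the residues of $s_\pm$ are $R_k+o(\rho)$. Both signals are thus admissible. Also $|\boldsymbol\sigma^\pm-\boldsymbol\sigma|\ln\eta\to0$, so their values of $\Theta_j\Delta_j$ agree with that of $h$ up to a factor $1+o(1)$.

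Finally, $\|s_+-s_-\|\le2q'$. For any event $\mathcal E$, the Neyman–Pearson lemma gives

$$
{\Pr}_+(\mathcal E)+{\Pr}_-(\mathcal E^c)\ge2\Phi(-q').
$$

Take $\mathcal E=\{\mathrm{Re}[e^{i\vartheta}(\check\sigma-\sigma_j)]\le0\}$. One of the two probabilities is at least $p=\Phi(-q')$. By Eq. (3.13), the corresponding event implies the error in Eq. (3.10). ∎

Theorems 2 and 3 identify $\Theta_j\Delta_j$ as the smallest asymptotic error bar that can be guaranteed with probability $\Phi(-q)$ in each tail. For a fixed waveform model, $\eta=\epsilon\rho$ and

$$
\Theta_j\Delta_j\ \propto\ \epsilon^{a_j}\,\rho^{-(1-a_j)} . \tag{3.14}
$$

## IV. Astrophysical binary systems

We illustrate Eq. (3.3) with a rounded spectrum close to that of a Kerr remnant of mass $M_f$ and spin 0.7 [2]. For the harmonics $(2,1)$, $(2,2)$, $(3,2)$, $(3,3)$, $(4,3)$, $(4,4)$ and $(5,5)$, we take

$$
2\pi fM_f=0.46,\ 0.53,\ 0.76,\ 0.84,\ 1.06,\ 1.14,\ 1.44,
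$$

with a common damping rate $M_f/\tau=0.08$. Up to corrections of order $e^{-2\pi^2f/\kappa}$, Eqs. (2.3)–(2.5) reduce to

$$
a=\frac1{\kappa\tau},\qquad\frac{\tau}{2g}=\frac{\sin\pi a}{\pi a},\qquad
|b_{\sigma_k}(\sigma_j)|^2=\frac{\sinh^2y_{jk}}{\sinh^2y_{jk}+\sin^2\pi a}, \tag{4.1}
$$

where $y_{jk}=\pi^2(f_j-f_k)/\kappa$. The neglected terms come from the vertical part of $\Gamma$, which carries the tail. They change the exponent of the $(2,2)$ mode by less than $10^{-3}$ in the cases below, so allowing for an unknown tail has almost no effect on the scaling.

We consider two contours. For $\kappa M_f=0.15$, overtones and quadratic modes [20] all belong to the remainder. The $(2,2)$ mode then has $a=0.533$ and $P^2=0.378$. For $\kappa M_f=0.22$, we add the dominant quadratic mode $2\sigma_{22}$ to the list, and find $a=0.364$ and $P^2=0.209$. This gives

$$
\Delta_{22}\simeq\frac{2}{\tau\rho_{22}}\times
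\begin{cases}
1.71\,q^{0.467}\,\eta^{0.533}, & \kappa M_f=0.15,\\[2pt]
4.73\,q^{0.636}\,\eta^{0.364}, & \kappa M_f=0.22 .
\end{cases} \tag{4.2}
$$

The $2\times10^7M_\odot$ binaries at redshift 2.2 in Ref. [4] have merger-ringdown SNRs from about 1700 to 5300. Table I evaluates Eq. (4.2) for $\rho_{22}=2500$.

| $\eta/\rho_{22}$ | $f_{22}$, $\kappa M_f=0.15$ | $\tau_{22}$, $\kappa M_f=0.15$ | $f_{22}$, $\kappa M_f=0.22$ | $\tau_{22}$, $\kappa M_f=0.22$ |
|---|---|---|---|---|
| 0.01 | 0.14% | 1.0% | 0.25% | 1.7% |
| 0.1 | 0.49% | 3.3% | 0.58% | 3.9% |
| 1 | 1.7% | 11% | 1.3% | 8.9% |

*Table I. Fractional half-widths of $90\%$ intervals ($q=1.645$), including the worst-case waveform error, with the conservative value $\Theta_{22}=1$. A given template has different values of $\eta$ on the two contours.*

The frequency error stays at the percent level even when the waveform error on $\Gamma$ is as loud as the mode itself.

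For comparison, a least-squares fit of one isolated damped sinusoid in white noise has a statistical error of about $2/(\tau\rho_{22})$ on each component of $\sigma$ [2]. To linear order, a waveform error of SNR $\eta$ on the real axis can bias the fit by $\eta$ times this amount. For $\eta/\rho_{22}=0.1$, the worst-case errors are about $3\%$ on the frequency and $20\%$ on the damping time, and they do not decrease for louder sources.

Two qualifications apply. First, the table evaluates a leading-order formula, which requires every listed mode to be resolved. This may be marginal for the weakest harmonics. Second, we have not computed $\eta$ for any waveform model. At the thresholds of Ref. [4], the log-Bayes factor is 3 with 14 extra parameters, so the residual of the GR fit has a squared SNR of at least 34. The relative errors on the real axis are thus at least $3\%$ to $9\%$. This motivates the range in the table, but the error on $\Gamma$ must be obtained from a comparison with NR. A safety margin is cheap: overestimating $\eta$ tenfold widens the intervals by a factor 2.3 for $\kappa M_f=0.22$.

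## V. Impact of the remaining systematics

### A. Comparison with the inspiral

The deviations of `pSEOBNRv5HM` are defined relative to the remnant mass and spin predicted from the binary parameters. The measured spectrum therefore fixes the 14 deviations only up to a two-parameter family. By Theorem 2, the other 12 combinations, which test the Kerr spectrum, have no systematic floor within our signal class.

The remaining two do have a floor. Suppose we know only that the signal lies within $\epsilon\rho$ of the template at the true parameters, in both norms. Suppose also that the templates belong to the signal class. Vary the binary parameters by an amount $u$ in a direction that changes the remnant, and adjust the deviations to keep the spectrum fixed. For example, multiplying the total mass by $1+u$ requires

$$
1+\delta f_{\ell m}\to(1+u)(1+\delta f_{\ell m}),\qquad
1+\delta\tau_{\ell m}\to\frac{1+\delta\tau_{\ell m}}{1+u}.
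$$

If the template changes by at most $\lambda\rho|u|$ in both norms, the original template is an allowed signal for every $|u|\le\epsilon/\lambda$. The same data distribution is then compatible with deviations that differ by an amount of order $\epsilon/\lambda$, at any SNR. Better waveforms remain necessary for testing the consistency of the remnant with the inspiral.

### B. Content outside the signal class

Equation (2.2) is a physical hypothesis, and a finite list of modes is an idealisation. A real signal also contains weak retrograde, quadratic and high-multipole modes inside $\Omega$. By Eq. (2.10), each omitted mode adds exactly $K_j(\sigma_k)R_k$ to $T_j$. More generally, an arbitrary contamination $e$ of the data changes $T_j$ by at most $(1-a_j)\|e\|/q$, by the Cauchy–Schwarz inequality.

Theorem 1 therefore remains true if the threshold in Eq. (3.1) is raised by a bound on these terms. A mode treated in this way eventually limits the precision. Adding it to the list removes that limit, at the cost of one more factor in $P_j$.

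## VI. Conclusion

We have shown that an inaccurate waveform model need not set a maximum SNR for BH spectroscopy. For signals made of finitely many QNMs, a tail and a faster-decaying remainder, the test (3.1) keeps its false-alarm probability at every SNR, given the error bound (2.8). Errors in the inspiral, the merger and the alignment of harmonics enter only through the number $\eta$.

The best achievable precision lies between the $1/\rho$ scaling forecast for exact templates and the constant bias found for inexact ones. It scales as $\epsilon^a\rho^{-(1-a)}$, with the constant given by Eqs. (3.3) and (3.5), and the estimator (3.6) attains it.

The false-alarm bound holds at finite SNR, whereas the precision and optimality results are asymptotic and assume a fixed, small search range. We have reported no simulations. The next steps are to calibrate $\eta$ against NR, to measure the finite-SNR corrections with injections, and to include band limits, data gaps and the motion of LISA.

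## Appendix A: Residue formula

The Smirnov class $N^+(\Omega)$ consists of the quotients of a bounded analytic function by a bounded outer function. It is conformally invariant, and we apply it to vectors componentwise. We use the following standard facts [21].

1. $N^+$ is an algebra. It contains the outer functions, their reciprocals, and every analytic function whose squared modulus has a harmonic majorant.
2. If $F\in N^+$ vanishes at $\sigma$, then $F/b_\sigma\in N^+$.
3. A zero-free analytic function is outer if its argument is bounded, or if both it and its reciprocal are bounded.
4. A function in $N^+$ of a half-plane with integrable boundary values lies in the Hardy space $H^1$, and its boundary integral vanishes.

By fact 3, the functions $w^{i\mu}$, $w-w(\sigma)^*$ and $\dot w=(\pi/\kappa)\sqrt{w(1+w)}$ are outer. So are $\dot b_\sigma$ and $W_\sigma$. All the filters used above therefore lie in $N^+$.

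**Lemma.** *If $B_{\boldsymbol\sigma}F\in N^+(\Omega)$ and $F$ is integrable on $\partial\Omega$, then*

$$
\frac{i}{2\pi}\oint F\,d\omega=\sum_k\mathrm{Res}_{\sigma_k}F . \tag{A1}
$$

*Proof.* Subtract $\sum_k(\mathrm{Res}_{\sigma_k}F)\,\dot b_{\sigma_k}/b_{\sigma_k}$ from $F$. The difference $F_0$ is integrable on the boundary, and lies in $N^+$ by facts 1 and 2. Fact 4, applied to $F_0/\dot w$ as a function of $w$, gives $\oint F_0\,d\omega=0$. Each $b_{\sigma_k}$ runs once clockwise around the unit circle, so $\oint\dot b_{\sigma_k}/b_{\sigma_k}\,d\omega=-2\pi i$. ∎

Equation (2.10) follows with $F=K\tilde s$, which is integrable by the Cauchy–Schwarz inequality.

## Appendix B: Time-domain form of the signal class

The transform of Eq. (2.2) is

$$
\tilde s(\omega)=\sum_k\left[\frac{R_k}{\omega-\sigma_k}-\frac{R_k^*}{\omega+\sigma_k^*}\right]+\int_0^\kappa\frac{G(y)\,dy}{y-i\omega}+\tilde v(\omega). \tag{B1}
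$$

The integral is a Cauchy transform and lies in $H^2(\mathrm{Re}\,\omega>0)$. By the Paley–Wiener theorem, the parts of $v$ with $t<0$ and $t>0$ have transforms in $H^2(\mathrm{Im}\,\omega<0)$ and $H^2(\mathrm{Im}\,\omega>-\kappa)$, respectively. Each of these half-planes contains $\Omega$, so $B_{\boldsymbol\sigma}\tilde s\in N^+(\Omega)$ by fact 1.

An $H^2$ function is square integrable along lines parallel to the boundary of its half-plane. By the Fejér–Riesz inequality [21], it is also square integrable along perpendicular rays. Both norms of $s$ are therefore finite whenever $S$ is bounded below. This holds for the strain-referred LISA noise with a constant weight on $\Gamma$.

Conversely, let $S$ be bounded above and let $s\in\mathcal S(\boldsymbol\sigma)$. Then $\tilde s$ is square integrable on $\partial\Omega$, and $s(t)$ is square integrable. Apply Eq. (A1) to $\tilde s(\omega)\int\varphi(t)e^{-i\omega t}dt$, where $\varphi$ is smooth with compact support in $t>0$. The residues give the modes of Eq. (2.2). The vertical part of $\Gamma$ gives the tail, with $G$ square integrable. By Plancherel's theorem, the horizontal part gives $e^{-\kappa t}$ times a square-integrable function. Thus $s$ has the form (2.2).

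## References

[1] O. Dreyer et al., Class. Quantum Grav. **21**, 787 (2004).

[2] E. Berti, V. Cardoso and C. M. Will, Phys. Rev. D **73**, 064030 (2006).

[3] R. Brito, A. Buonanno and V. Raymond, Phys. Rev. D **98**, 084038 (2018); A. Ghosh, R. Brito and A. Buonanno, Phys. Rev. D **103**, 124041 (2021).

[4] A. Toubiana, L. Pompili, A. Buonanno, J. R. Gair and M. L. Katz, Phys. Rev. D **109**, 104019 (2024), arXiv:2307.15086.

[5] *Waveform inaccuracy and missing physics in LISA inference of heavy, aligned-spin black hole binaries*, arXiv:2612.11696; *Assessing waveform errors for aligned-spin massive black hole binaries observed with LISA*, arXiv:2612.13688.

[6] C. J. Moore and J. R. Gair, Phys. Rev. Lett. **113**, 251101 (2014).

[7] L. Pompili, A. Buonanno and M. Pürrer, arXiv:2410.16859.

[8] S. Mezzasoma et al., arXiv:2503.23304; S. Mezzasoma, C.-J. Haster and N. Yunes, arXiv:2603.15765.

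[9] R. M. Santos, F. Duque, A. Toubiana, J. R. Gair and D. Gerosa, arXiv:2612.24908.

[10] *Systematic bias in LISA ringdown analysis due to waveform inaccuracy*, arXiv:2506.21181; *Quantifying systematic biases in black hole spectroscopy*, arXiv:2507.22122.

[11] J. Redondo-Yuste, S. Yi and E. Berti, arXiv:2612.29529.

[12] R. Li, arXiv:2602.16691.

[13] S. Ma et al., Phys. Rev. D **106**, 084036 (2022); S. Ma, L. Sun and Y. Chen, Phys. Rev. Lett. **130**, 141401 (2023).

[14] L. M. Delves and J. N. Lyness, Math. Comp. **21**, 543 (1967).

[15] D. L. Donoho, Ann. Statist. **22**, 238 (1994); T. B. Armstrong and M. Kolesár, Econometrica **86**, 655 (2018).

[16] L. Aizenberg, *Carleman's Formulas in Complex Analysis* (Kluwer, 1993).

[17] L. N. Trefethen, arXiv:1908.11097; Y. Grabovsky and N. Hovsepyan, arXiv:1812.05715 and arXiv:1907.13325.

[18] E. W. Leaver, Phys. Rev. D **34**, 384 (1986).

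[19] V. P. Potapov, Trudy Moskov. Mat. Obshch. **4**, 125 (1955).

[20] M. H.-Y. Cheung et al., Phys. Rev. Lett. **130**, 081401 (2023); K. Mitman et al., Phys. Rev. Lett. **130**, 081402 (2023).

[21] P. L. Duren, *Theory of $H^p$ Spaces* (Academic Press, 1970); J. B. Garnett, *Bounded Analytic Functions* (Academic Press, 1981).
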